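\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Y}{\mathrm{Y}(1)}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\td}{\mathrm{tr.deg.}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
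\newcommand{\bp}{\mathbf{p}}

\title[Generic solutions under an approximate Schanuel hypothesis]{Generic solutions of modular equations under an approximate Schanuel hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every free and broad variety contains generic points of the graph of the modular $j$ function, assuming the modular Zilber--Pink conjecture and an approximate form of the modular Schanuel conjecture. This form involves no derivatives, and it allows a fixed proportion of the expected transcendence degree to be missing. When the arguments of $j$ depend algebraically on two unknowns, we also remove the Zilber--Pink hypothesis. For this we prove an unconditional lower bound for Galois orbits on hypersurfaces of $\Y^n$.
\end{abstract}

\maketitle

\section{Introduction}

The strong Existential Closedness problem asks which polynomial systems in $z_1,\ldots,z_n$ and $j(z_1),\ldots,j(z_n)$ have solutions satisfying no further algebraic relation. We regard $j$ as a function on $\HH^{\pm}=\CC\setminus\RR$ by setting $j(-z)=j(z)$. A \emph{solution} of a variety $V\subseteq\CC^{2n}$ is a point of $V$ of the form $(\bz,j(\bz))$. We say that $V$ satisfies (SEC) if, for every finitely generated field of definition $K$, some solution is generic over $K$, that is, has transcendence degree $\dim V$ over $K$.

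The main theorem of Eterovi\'c \cite[Theorem 1.1]{Et} states that a free and broad variety (see \S\ref{ss:broad}) with Zariski dense solutions satisfies (SEC). It assumes the modular Zilber--Pink conjecture (MZP, Conjecture \ref{mzp}) and the modular Schanuel conjecture with derivatives (MSCD). Aslanyan \cite{As26} has since proved that on $\HH^\pm$ the density condition always holds, and he combined the two results to derive (SEC) from MSCD and MZP. This paper concerns those two remaining hypotheses.

\begin{defn}
Let $0<c\leq1$. The hypothesis $\mathrm{MSC}(c)$ says that there is a constant $B$ such that
\[\td_\QQ\QQ(z_1,\ldots,z_r,j(z_1),\ldots,j(z_r))\geq cr-B\]
for all $r$ and all non-quadratic $z_1,\ldots,z_r\in\HH^\pm$ in distinct $\PGL_2(\QQ)$-orbits.
\end{defn}

MSCD implies the modular Schanuel conjecture without derivatives, which is the case $c=1$, $B=0$. Our first result needs neither the derivatives nor the exact inequality.

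\begin{thm}\label{main}
Assume MZP, and assume $\mathrm{MSC}(c)$ for some $c>1-1/n$. Then a free variety $V\subseteq\CC^{2n}$ satisfies (SEC) if and only if it is broad.
\end{thm}

So a lower bound of the form $r-o(r)$ serves for all $n$ at once, and for plane curves any linear lower bound is enough. For $c<1$ the hypothesis allows infinitely many independent counterexamples to the modular Schanuel conjecture.

In \cite[\S4.6]{Et}, MZP is avoided when $n\leq2$ and when both projections of $V$ to $\CC^n$ are dominant. Our second result avoids it for a class in which $n$ is arbitrary and the equations on the values of $j$ are unrestricted. Let $\pi_\CC$ be the projection to the first $n$ coordinates.

\begin{thm}\label{nozp}
Assume $\mathrm{MSC}(c)$ for some $c>1-1/n$. Let $V\subseteq\CC^{2n}$ be free and broad. If $\dim\pi_\CC(V)\leq2$, or if $n\leq3$, then $V$ satisfies (SEC).
\end{thm}

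For example, $\mathrm{MSC}(c)$ with $c>3/4$ gives a solution of
\[j(z_1+z_2)=j(z_1)+j(z_2),\qquad j(z_1/z_2)=j(z_1)j(z_2)\]
with $z_1,z_2,j(z_1),j(z_2)$ algebraically independent. The difficulty in this example is that along almost every rational line in the $(z_1,z_2)$-plane the four arguments of $j$ lie in one $\PGL_2(\QQ)$-orbit. A solution on such a line is an unlikely intersection of a surface in $\Y^4$ with a special curve, and Schanuel's inequality does not forbid it. We control these intersections with the following unconditional estimate.

\begin{thm}\label{galois}
Let $n\geq3$ and $\Delta\geq1$ be integers, let $f\in\Qbar[Y_1,\ldots,Y_n]$ be non-zero, and let $\alpha_1,\ldots,\alpha_n$ be positive reals whose inverses are linearly independent over $\QQ$. There are $\varepsilon_0,c_0>0$ with the following property. Let $H\geq1$, let $E/\Qbar$ be an elliptic curve without complex multiplication, and let $C_1,\ldots,C_n$ be finite cyclic subgroups of $E$ such that
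\[\bigl||C_i|/H-\alpha_i\bigr|<\varepsilon_0\quad\text{for all }i,\qquad |C_i\cap C_k|\text{ divides }\Delta\quad\text{for }i\neq k.\]
If $\bw=(j(E/C_1),\ldots,j(E/C_n))$ satisfies $f(\bw)=0$, then $[\QQ(\bw):\QQ]\geq c_0H^{1/7}$.
\end{thm}

\subsection{Summary of the proofs}
There are four steps.
\begin{enumerate}[(a)]
\item Minimising a weighted predimension turns $\mathrm{MSC}(c)$ into the exact Schanuel inequality for $n$-tuples over a larger field $F$. Such minimisation is a standard device going back to Hrushovski. Here it replaces the convenient generators of \cite{AEK,Et}.
\item The weak form of MZP, which is a theorem, reduces the problem to solutions whose $j$-values lie in $F$. This step follows \cite[\S11]{BK} and \cite[\S5]{Et}; compare also \cite{Ba} for $\exp$.
\item Those solutions are of three kinds: they are special relative to $F$, or they give an unlikely intersection on one fixed variety, or one of finitely many rational functions takes a rational value at them. We avoid the last kind by using Aslanyan's theorem to make these functions non-real.
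\item For Theorem \ref{nozp}, we show that the remaining unlikely intersections come from lines in a projective plane. We then construct solutions for which the line has a prescribed limiting position, so that Theorem \ref{galois} applies.
\end{enumerate}

\subsection{Earlier work and remaining questions}
Step (c) is needed even if one assumes MSCD. The proof of \cite[Theorem 1.1]{Et} relies on Corollary 3.14 of the arXiv version of that paper, which places the atypical components of all members of a family inside finitely many proper special subvarieties. That conclusion fails for the family of lines in $\Y^2$, since every special point is atypical in a line through it. We therefore use neither statement, and we apply MZP only to individual varieties. Our argument uses both half-planes. For $j$ restricted to $\HH$ it gives the criterion of Corollary \ref{criterion}, but it does not show that Zariski density alone implies (SEC).

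The statement one would most like is Theorem \ref{main} without MZP for every $V$, and we do not prove it. The paper \cite{ADEF} cites a very recent preprint \cite{Op} whose title announces the Zilber--Pink conjecture for mixed Shimura varieties. We have not seen that preprint and make no use of it. A proof of MZP would leave $\mathrm{MSC}(c)$ as the only hypothesis of Theorem \ref{main}.

Galois bounds for unlikely intersections on curves in $\Y^n$ are due to Habegger--Pila \cite{HP12}, Daw--Orr \cite{DO} and Papas \cite{Pap}. The case $n=3$ of Theorem \ref{nozp} uses the theorem of Papas. Like \cite{Ha,HP12}, Theorem \ref{galois} exploits the fact that isogenous curves have nearly equal heights. It applies to any hypersurface, at the price of a condition on the degrees of the isogenies.

\subsection{Structure of the paper}
\begin{enumerate}
\item[\S2:] Notation, and the facts about isogenies that we quote.
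\item[\S3:] Known results on Existential Closedness and Zilber--Pink.
\item[\S4:] The proof of Theorem \ref{main}.
\item[\S5:] The proof of Theorem \ref{galois}, and a counting argument.
\item[\S6:] The proof of Theorem \ref{nozp}.
\end{enumerate}

\section{Background}

\subsection{Notation}
Varieties are irreducible over $\CC$, and open subsets of varieties are Zariski open unless we say otherwise. We write $\CC^{2n}=\CC^n\times\Y^n$, with coordinates $(\bx,\by)$ and projections $\pi_\CC,\pi_{\mathrm Y}$. We put $[n]=\{1,\ldots,n\}$, and $\bx_I$ is the subtuple indexed by $I\subseteq[n]$.

Let $G=\PGL_2(\QQ)$, and let $\Sigma$ be the set of quadratic points of $\HH^\pm$. Two points $z,z'$ lie in one $G$-orbit if and only if $\Phi_N(j(z),j(z'))=0$ for some modular polynomial $\Phi_N$. We write $\dim_G(\bz|S)$ for the number of $G$-orbits that meet $\bz$ and do not meet $S$.

A \emph{weakly special} subvariety of $\Y^n$ is a component of a set defined by equations $\Phi_N(y_a,y_b)=0$ with $a\neq b$ and equations $y_a=\text{constant}$. It is \emph{special} if its constant coordinates lie in $j(\Sigma)$.

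\subsection{Isogenies and heights}
Let $h$ be the absolute logarithmic Weil height. We use the following facts.
\begin{enumerate}
\item[(I1)] Let $E$ have no complex multiplication. A cyclic isogeny from $E$ has minimal degree among the isogenies with the same target, and a cyclic subgroup $C$ is determined by $j(E/C)$. So if $E$ is defined over $K$ and $j(E/C)\in K$, then $C$ and its subgroups are Galois stable. If $C,C'$ are cyclic, the composite $E/C\to E/(C\cap C')\to E/C'$ is cyclic of degree $|C||C'|/|C\cap C'|^2$.
\item[(I2)] If $E\to E'$ has degree $m$, then $|h(j(E))-h(j(E'))|\leq12\log m+O(1)$ \cite[Theorem 1.1]{Paz}.
\item[(I3)] Geometrically isogenous curves $E,E'$ over a number field of degree $d$ are linked by an isogeny of degree $O\bigl(d^2(1+h(j(E))+\log d)^2\bigr)$, with an absolute constant. This is \cite[Th\'eor\`eme 1.4]{GR} together with the usual bound for the Faltings height.
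\item[(I4)] If $\bt$ is a finite tuple and $K$ is a finitely generated field containing $j(\bt)$, then $j(\Sigma\cup G\bt)$ has only finitely many elements of any given degree over $K$. For $j(\Sigma)$ this holds because class numbers tend to infinity. For Hecke orbits see \cite[\S7.3]{EH}.
\end{enumerate}

\section{Existential Closedness and Zilber--Pink}

\subsection{Broad, free and minimal varieties}\label{ss:broad}
For a variety $V\subseteq\CC^n\times\Y^n$ and $I\subseteq[n]$, let $V_I$ be the closure of its projection to $(\bx_I,\by_I)$.

\begin{defn}
The variety $V$ is \emph{broad} if $\dim V_I\geq|I|$ for all $I$. It is \emph{free} if no coordinate is constant on $V$ and, for $a\neq b$, no relation $x_a=gx_b$ with $g\in G$ or $\Phi_N(y_a,y_b)=0$ holds on $V$.

A non-empty set $I$ is \emph{tight} if $\dim V_I=|I|$. A free and broad $V$ is \emph{minimal} if $[n]$ is its only tight set.
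\end{defn}

If $V$ is free and broad and $I$ is a minimal tight set, then $V_I$ is minimal. We note that
\begin{equation}\label{eq:min}
\text{on a minimal variety each coordinate is algebraic over the other }2n-1.
\end{equation}
Indeed, if $x_b$ or $y_b$ were not, then $[n]\setminus\{b\}$ would be tight when $n\geq2$, and the other coordinate would be constant when $n=1$.

\subsection{Existence of solutions}
We quote two theorems of Aslanyan.

\begin{thm}[{\cite[Corollary 1.2]{As26}}]\label{mec}
The solutions of a free and broad variety are Zariski dense in it.
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{As26}}, in one variable]\label{approx}
Let $\psi_1,\ldots,\psi_n$ be non-constant, holomorphic near $0$, and real on the real axis. Suppose that the functions $\tau,\psi_1(\tau),\ldots,\psi_n(\tau)$ lie in distinct $G$-orbits. For any $h_1,\ldots,h_n\in\PGL_2(\RR)$ there are sequences $\zeta_s,\gamma_{k,s}\in\PGL_2(\ZZ)$ such that $\zeta_s\tau\to0$ and $\gamma_{k,s}\psi_k(\zeta_s\tau)\to h_k\tau$, locally uniformly on $\HH^\pm$.
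\end{thm}

\begin{lem}\label{nonreal}
Let $V$ be free and broad, and let $\widetilde V\to V$ be a dominant, generically finite map of varieties. Let $\varphi_1,\ldots,\varphi_r$ be non-constant regular functions on a dense open set $O\subseteq\widetilde V$. Then some $p\in O$ lies over a solution of $V$ and has $\varphi_i(p)\notin\RR$ for all $i$.
\end{lem}
\begin{proof}
Choose real numbers $a_i$ so that the functions $x_1,\ldots,x_n,\varphi_1+a_1,\ldots,\varphi_r+a_r$ lie in distinct $G$-orbits. At each step this excludes only countably many values. Map $O\times\CC^r$ to $\CC^{n+r}\times\Y^{n+r}$ by putting $x_{n+i}=\varphi_i+a_i$ and taking the $y_{n+i}$ to be the coordinates of $\CC^r$. The closure of the image is free. It is broad because each new index brings an independent coordinate $y_{n+i}$. By Theorem \ref{mec} the image, which is constructible, contains a solution. At that solution $x_{n+i}\notin\RR$ for all $i$.
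\end{proof}

\subsection{Unlikely intersections}
For a variety $W\subseteq\Y^n$, let $\mathrm{Unl}(W)$ be the set of its points that lie on a special subvariety of codimension greater than $\dim W$. We need MZP only in Pink's form, which is an immediate consequence of the form used in \cite{Et}.

\begin{conj}[MZP]\label{mzp}
For every $n$ and every variety $W\subseteq\Y^n$ contained in no proper special subvariety, $\mathrm{Unl}(W)$ is not Zariski dense in $W$.
\end{conj}

The remaining statements of this section are unconditional.

\begin{thm}\label{known}
The conclusion of Conjecture \ref{mzp} holds in the following cases.
\begin{enumerate}[(a)]
\item $W$ is a curve in $\Y^3$ \cite[Theorem 1.1]{Pap}.
\item $W$ has codimension $2$ and is not defined over $\Qbar$ \cite[Theorem 1.1]{AEF}.
\end{enumerate}
\end{thm}

\begin{thm}[Weak MZP, {\cite[Theorem 5.2]{As22}}]\label{weak}
For all $m,D$ there is a finite union $Z(m,D)$ of proper special subvarieties of $\Y^m$ with the following property. Let $U\subseteq\Y^m$ be a variety of degree at most $D$, let $T$ be special, and let $Y\subseteq U\cap T$ be a variety with no constant coordinate. If $\dim Y>\dim U+\dim T-m$, then $Y\subseteq Z(m,D)$.
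\end{thm}

\begin{thm}[Modular Mordell--Lang, \cite{HP12,Pi}]\label{ml}
Let $\bt$ be a finite tuple in $\HH^\pm$ and let $Z\subsetneq\Y^m$ be Zariski closed. The points of $Z$ with all coordinates in $j(\Sigma\cup G\bt)$ lie on finitely many proper weakly special subvarieties.
\end{thm}

\begin{thm}[Ax--Schanuel, \cite{PT}]\label{axs}
If $\tau_1,\ldots,\tau_r$ are non-constant holomorphic maps from a disc to $\HH$ in distinct $G$-orbits, then $\td_\CC\CC(\boldsymbol\tau,j(\boldsymbol\tau))\geq r+1$.
\end{thm}

\section{Strong Existential Closedness}

Throughout this section we assume $\mathrm{MSC}(c)$ with $c>1-1/n$. The variety $V\subseteq\CC^n\times\Y^n$ is free and broad, and is defined over a finitely generated field $K$.

As in \cite[Proposition 4.4]{Et}, we may assume that $\dim V=n$. Indeed, suppose that $\dim V>n$, and cut $V$ by a hyperplane whose coefficients $\mathbf a$ are algebraically independent over $K$. The section $V'$ is irreducible by Bertini's theorem, and a point generic in $V'$ over $K(\mathbf a)$ is generic in $V$ over $K$. A coordinate projection with positive-dimensional fibres on $V$ has the same image closure on $V'$, while a generically finite one stays generically finite. So $V'$ is free and broad. This reduction also preserves the hypotheses of Theorem \ref{nozp}.

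\subsection{A Schanuel inequality with parameters}

\begin{lem}\label{base}
There is a finite tuple $\bt$ in $\HH^\pm\setminus\Sigma$, with entries in distinct $G$-orbits, such that $F=\overline{K(\bt,j(\bt))}$ satisfies
\[\td_FF(\bz,j(\bz))\geq\dim_G(\bz|\Sigma\cup\bt)\]
for every tuple $\bz$ in $\HH^\pm$ of length at most $n$.
\end{lem}
\begin{proof}
After decreasing $c$ slightly we may take it rational. The function
\[\delta(\bt)=\td_KK(\bt,j(\bt))-c\dim_G(\bt|\Sigma)\]
takes values in a discrete set and is at least $-B-\td_\QQ K$. Let $\bt$ minimise it. Deleting quadratic entries and repeated orbits changes neither $\delta(\bt)$ nor $F$. Let $k=\dim_G(\bz|\Sigma\cup\bt)$, and suppose that $1\leq k\leq n$. From $\delta(\bt,\bz)\geq\delta(\bt)$ we get
\[\td_FF(\bz,j(\bz))\geq ck>k-k/n\geq k-1.\]
The left side is an integer, so it is at least $k$.
\end{proof}

We fix $\bt$ and $F$ from now on. For a tuple $\bz$ put
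\[k(\bz)=\dim_G(\bz|\Sigma\cup\bt),\qquad A(\bz)=\{a: z_a\in\Sigma\cup G\bt\}.\]
Let $M(\bz)$ be the variety given by $x_a=z_a$ for $a\in A(\bz)$, and by $x_a=gx_b$ whenever $a,b\notin A(\bz)$, $g\in G$ and $z_a=gz_b$. It is the product of a point and $k(\bz)$ rational curves, and it is defined over $F$.

\subsection{Reduction to solutions with values in \texorpdfstring{$F$}{F}}

\begin{lem}\label{reduction}
There is a dense open $V^\circ\subseteq V$ such that every solution $(\bz,\bw)\in V^\circ$ is either generic over $F$ or has $\bw_I\in F^I$ for some minimal tight set $I$.
\end{lem}
\begin{proof}
Let $V_1$ be a dense open subset of $V$ on which the fibres of every projection $V\to V_I$ have dimension at most $n-\dim V_I$. Let $(\bz,\bw)\in V_1$ be a non-generic solution, and let $X$ be its Zariski closure over $F$. By Lemma \ref{base}, $k(\bz)\leq\dim X<n$.

Put $I=\{i:w_i\in F\}$ and $J=[n]\setminus I$. No $G$-orbit meets both $\bz_I$ and $\bz_J$, and $A(\bz)\subseteq I$. So $k(\bz)=k_I+k_J$, where $k_I=k(\bz_I)$ and $k_J=k(\bz_J)$. Moreover $\bw_J$ lies on a special subvariety $T\subseteq\Y^J$ of dimension $k_J$.

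If $I$ is tight, it contains a minimal tight set and we are done. Suppose that it is not, so that $J\neq\emptyset$. The set
\[U=\{(\bx,\by)\in V_1:\bx\in M(\bz),\ \by_I=\bw_I\}\]
contains $X\cap V_1$, and we claim that
\begin{equation}\label{eq:dimU}
\dim U\leq k_I+|J|-1.
\end{equation}
If $I=\emptyset$, then $k(\bz)<n$ forces a relation $x_a=gx_b$ on $M(\bz)$, and \eqref{eq:dimU} follows from freeness. If $I\neq\emptyset$, then $U$ maps to $M(\bz_I)\times\{\bw_I\}$ with fibres of dimension at most $n-\dim V_I\leq|J|-1$, which again gives \eqref{eq:dimU}.

Let $Y\subseteq T$ be the closure of the projection of $X$ to $\Y^J$, and put $e=\dim X-\dim Y$. No coordinate is constant on $Y$, because $Y$ is defined over $F$ and no entry of $\bw_J$ lies in $F$. Let $U_e$ be the closure of the set of points of $\Y^J$ over which $U$ has a fibre of dimension at least $e$. Then $Y\subseteq U_e$ and $\dim U_e\leq\dim U-e$. Hence
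\[\dim Y\geq k_I+k_J-e>\dim U_e+\dim T-|J|.\]

Allowing arbitrary complex constants and matrices in the definition of $U$ gives finitely many constructible families. So the degrees of the components of $U_e$ are bounded by some $D$ depending only on $V_1$. Theorem \ref{weak}, applied to a component containing $Y$, gives $\bw_J\in Z(|J|,D)$. By freeness this is a proper closed condition on $V$. We obtain $V^\circ$ by removing these loci from $V_1$, for all non-empty $J$.
\end{proof}

\subsection{Special solutions}
A statement similar to the next one appears in \cite[\S4.5]{Et}. We give a short proof using one Galois conjugate.

\begin{lem}\label{special}
The solutions with $k(\bz)=0$ are not Zariski dense in $V$.
\end{lem}
\begin{proof}
Let $L$ be the closure of $\pi_\CC(V)$, so that $\dim L\geq1$. Let $L^\circ\subseteq L$ be a dense open set over which the fibres of $V$ have dimension $n-\dim L$. The closure $Z$ of
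\[\{(\by,\by'):(\bx,\by),(\bx,\by')\in V\text{ for some }\bx\in L^\circ\}\]
has dimension at most $2n-\dim L<2n$. Put $\Xi=j(\Sigma\cup G\bt)$. By Theorem \ref{ml} there are a finite set $S$ and an integer $N_0$ such that every point of $Z\cap\Xi^{2n}$ has a coordinate in $S$, or two coordinates related by some $\Phi_N$ with $N\leq N_0$.

Let $K_0=K(\bt,j(\bt))$ and $R=|S|+n\sum_{N\leq N_0}\deg\Phi_N$. Consider a solution $(\bz,\bw)$ with $k(\bz)=0$. By freeness and (I4), after discarding a proper closed subset of $V$ we may assume that:
\begin{itemize}
\item $\bz\in L^\circ$ and no $w_a$ lies in $S$;
\item $\Phi_N(w_a,w_b)\neq0$ for $a\neq b$ and $N\leq N_0$;
\item each $w_a$ has degree greater than $2^nnR$ over $K_0$.
\end{itemize}
Since $[K_0(\bz):K_0]\leq2^n$, each $w_a$ has more than $nR$ conjugates over $K_0(\bz)$.

For every $\sigma\in\mathrm{Gal}(F/K_0(\bz))$ we have $(\bw,\sigma\bw)\in Z\cap\Xi^{2n}$. So some $\sigma w_a$ lies in $S$ or is a root of some $\Phi_N(w_b,Y)$ with $N\leq N_0$. There are at most $R$ such values. For each fixed $a$, the proportion of $\sigma$ with this property is therefore less than $1/n$. This is a contradiction.
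\end{proof}

\subsection{Exceptional solutions}
In this subsection $V$ is minimal. For $A\subseteq[n]$, let $d_A$ be the transcendence degree of $\CC(V)$ over $\CC(\bx_A,\by)$. Thus $d_A\leq d_\emptyset=n-\dim\pi_{\mathrm Y}(V)$. By \eqref{eq:min},
\begin{equation}\label{eq:dA}
d_A<n-|A|\quad\text{for }A\neq[n].
\end{equation}

\begin{defn}
A solution $(\bz,\bw)$ of $V$ is \emph{exceptional} if $\bw\in F^n$ and $1\leq k(\bz)<d_{A(\bz)}$.
\end{defn}

For any solution with $\bw\in F^n$, Lemma \ref{base} shows that $\bz$ is generic in $M(\bz)$ over $F$. Hence
\begin{equation}\label{eq:MinV}
M(\bz)\times\{\bw\}\subseteq V.
\end{equation}

\begin{prop}\label{exceptional}
There are a dense open $V^\circ\subseteq V$ and finitely many non-constant regular functions $\varphi_i$ on $V^\circ$ with the following property. Every solution $p=(\bz,\bw)\in V^\circ$ with $\bw\in F^n$ and with all $\varphi_i(p)\notin\QQ$ is exceptional.
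\end{prop}
\begin{proof}
Choose $V^\circ$ smooth, avoiding the solutions of Lemma \ref{special}, and such that each map $(\bx_A,\by)$ has constant rank $n-d_A$ on it.

Consider each triple $(A,a,b)$ with $a\neq b$ for which $x_a$ and $x_b$ are both transcendental over $\CC(\bx_A,\by)$ but algebraically dependent over it. The derivation $\partial=d/dx_b$ over $\CC(\bx_A,\by)$ extends uniquely to $\CC(\bx_A,\by,x_a,x_b)$, and $\partial x_a\neq0$. Let $\gamma\in\PGL_2(\CC(V))$ be the osculating M\"obius transformation, defined by
\[\gamma(x_b)=x_a,\qquad\gamma'(x_b)=\partial x_a,\qquad\gamma''(x_b)=\partial^2x_a.\]
If $\gamma$ is constant on $V$, then $\gamma\notin G$ by freeness. Otherwise some ratio of two entries of $\gamma$ is non-constant, and we include it among the $\varphi_i$. Shrink $V^\circ$ so that all these objects are regular on it, and so that $\partial x_a$ and $\partial^2x_a$ are the derivatives of $x_a$ with respect to $x_b$ along the fibres of $(\bx_A,\by)$. In either case $\gamma(p)\notin G$ for $p$ as in the statement.

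Take such a $p$, and put $A=A(\bz)$ and $k=k(\bz)\geq1$. By \eqref{eq:MinV}, $M(\bz)\times\{\bw\}$ lies in the fibre of $(\bx_A,\by)$ through $p$. That fibre is smooth of dimension $d_A$ at $p$, so $k\leq d_A$.

Suppose that $k=d_A$. Then the fibre agrees with $M(\bz)\times\{\bw\}$ near $p$. By \eqref{eq:dA} there are distinct $a,b\notin A$ with $z_a=gz_b$ for some $g\in G$. Computing ranks at $p$ gives
\[d_{A\cup\{a\}}=d_{A\cup\{b\}}=d_{A\cup\{a,b\}}=d_A-1,\]
so $(A,a,b)$ is one of the triples above. Since $x_a=gx_b$ along the fibre, we get $\gamma(p)=g\in G$, a contradiction. Hence $k<d_A$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We return to a free and broad $V$ of dimension $n$.

\begin{cor}\label{criterion}
Suppose that, for each minimal tight set $I$, the exceptional solutions of $V_I$ are not Zariski dense in $V_I$. Then there are a dense open $V^\circ\subseteq V$ and finitely many non-constant regular functions on it, such that every solution in $V^\circ$ at which these functions take no rational value is generic over $F$. In particular, $V$ has a solution that is generic over $F$.
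\end{cor}
\begin{proof}
Combine Lemma \ref{reduction} with Proposition \ref{exceptional} for each $V_I$. The last assertion follows from Lemma \ref{nonreal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the sufficiency of broadness, we check that MZP implies the hypothesis of Corollary \ref{criterion}. We may suppose that $V$ is minimal. Let $W$ be the closure of $\pi_{\mathrm Y}(V)$, and let $m$ be the length of $\bt$. By freeness and the choice of $\bt$, the variety $W'=W\times\{j(\bt)\}$ lies in no proper special subvariety of $\Y^{n+m}$. If $(\bz,\bw)$ is exceptional, then $(\bw,j(\bt))$ lies on a special subvariety of dimension $k(\bz)+m$. Its codimension is
\[n-k(\bz)>n-d_\emptyset=\dim W'.\]
Thus $(\bw,j(\bt))\in\mathrm{Unl}(W')$, and MZP shows that the exceptional solutions are not dense.

Conversely, let $V$ be any free variety satisfying (SEC). Choose $\bt,F$ by Lemma \ref{base} for a field of definition, and take a solution $(\bz,\bw)$ generic over $F$. Freeness gives $k(\bz_I)=|I|$ for all $I$. By Lemma \ref{base}, $\dim V_I=\td_FF(\bz_I,\bw_I)\geq|I|$.
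\end{proof}

\section{Unconditional Results on Galois Orbits}

In \S\S\ref{ss:local}--\ref{ss:galois} we keep the notation of Theorem \ref{galois}. Implied constants depend only on $n,f,\Delta,\boldsymbol\alpha$, and on $\varepsilon>0$ where it appears. After taking a norm we may assume that $f\in\ZZ[Y_1,\ldots,Y_n]$. We may also assume that $H$ is large, and that $\varepsilon_0$ is small enough to give $|C_i|\asymp H$.

\subsection{Local heights}\label{ss:local}
Work over a number field containing $j(E)$ and the invariants of the finitely many quotients of $E$ that occur below. Normalise its absolute values to extend those of $\QQ$, and give them the usual weights $n_v$, which sum to $1$ above each place of $\QQ$. Extend each $v$ to $\Qbar$.

If $v$ is archimedean or $|j(E)|_v>1$, write $E(\CC_v)=\CC_v^\times/q_v^\ZZ$. In the archimedean case we take $q_v=e^{2\pi i\tau}$ with $\tau$ in the standard fundamental domain. Put $\lambda_v=-\log|q_v|_v$, and let $\mu_v\subset E$ be the image of the roots of unity. All sums below run over these places. We have
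\[h_E:=\sum_vn_v\lambda_v=h(j(E))+O(1),\qquad h_E\geq\pi\sqrt3.\]

For a cyclic subgroup $C$ of order $m$, put $u_v(C)=|C\cap\mu_v|$. The quotient $E/C$ is uniformised with a parameter $q'$ satisfying
\begin{equation}\label{eq:tate}
-\log|q'|_v=\lambda_vu_v(C)^2/m.
\end{equation}
At a finite place this equals $\log|j(E/C)|_v$. At an archimedean place we use two standard estimates, in which $y=\operatorname{Im}\tau'$:
\begin{equation}\label{eq:arch}
\log^+|j(\tau')|=2\pi y+O(1+1/y),\qquad\log|j(\tau')|=2\pi y+O(1)\ \text{ if }y\geq1.
\end{equation}

\begin{lem}\label{equi}
For $C$ cyclic of order $m$, let $S(C)$ be the sum of $n_v\lambda_v$ over the places with $C\subset\mu_v$. Then
\[S(C)=\frac{h_E}{\psi(m)}+O(1),\qquad\text{where }\psi(m)=m\prod_{p\mid m}(1+1/p).\]
\end{lem}
\begin{proof}
Let $e\mid m$, and let $C[e]$ be the subgroup of order $e$. By \eqref{eq:tate} and \eqref{eq:arch},
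\[h(j(E/C[e]))=\frac1e\sum_vn_v\lambda_vu_v(C[e])^2+O(e).\]
By (I2) the left side is $h_E+O(e)$. Let $J_2(r)=r^2\prod_{p\mid r}(1-p^{-2})$, so that $u^2=\sum_{r\mid u}J_2(r)$. A divisor $r$ of $e$ divides $u_v(C[e])$ exactly when $C[r]\subset\mu_v$. Therefore
\[\sum_{r\mid e}J_2(r)S(C[r])=eh_E+O(e^2).\]
M\"obius inversion gives $J_2(m)S(C)=\phi(m)h_E+O(m^2)$, where $\phi$ is Euler's function. Finally, $J_2=\phi\psi$ and $J_2(m)\gg m^2$.
\end{proof}

\subsection{A height bound}

\begin{prop}\label{height}
If $\varepsilon_0$ is small enough, then $h_E\ll H^{1+\varepsilon}$ for every $\varepsilon>0$.
\end{prop}
\begin{proof}
For a prime $p$, let $p^*$ be the least power of $p$ that is at least $2n$. The integer $R=\prod_pp^*/p$ depends only on $n$. Let $\mathscr C_p$ be the set of subgroups of order $p^*$ contained in some $C_i$. It has at most $n$ members, and it is empty unless $p$ divides $\prod_i|C_i|$. Let $\omega$ be the number of primes dividing this product. Then $a^\omega\ll H^\varepsilon$ for every fixed $a\geq1$.

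Call $v$ \emph{good} if $\mu_v$ contains no member of any $\mathscr C_p$. At a good place every $u_v(C_i)$ divides $R$. As $\mu_v$ has exactly one subgroup of each order, the indicator function of the good places is
\[\prod_p\Bigl(1-\sum_{C\in\mathscr C_p}\mathbf 1_{C\subset\mu_v}\Bigr).\]
Expanding gives at most $(n+1)^\omega$ terms, each attached to a cyclic subgroup. Since $\psi$ is multiplicative, Lemma \ref{equi} yields
\begin{equation}\label{eq:sieve}
\sum_{v\text{ good}}n_v\lambda_v=h_E\prod_p\Bigl(1-\frac{|\mathscr C_p|}{\psi(p^*)}\Bigr)+O((n+1)^\omega)\geq2^{-\omega}h_E-O((n+1)^\omega).
\end{equation}

We now bound the left side from above. Write $f=\sum_\nu a_\nu Y^\nu$ with all $a_\nu\neq0$. The numbers $1/\alpha_i$ are linearly independent over $\QQ$. So we can fix $\varepsilon_0$ such that
\begin{equation}\label{eq:gap}
\Bigl|\sum_i(\nu_i-\nu_i')\frac{u_i^2}{|C_i|}\Bigr|\gg\frac1H
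\end{equation}
for all distinct exponents $\nu,\nu'$ of $f$ and all positive divisors $u_1,\ldots,u_n$ of $R$. There are only finitely many such choices.

Let $v$ be good and finite. Since $f(\bw)=0$, two of the non-zero terms $a_\nu\bw^\nu$ have the same absolute value. By \eqref{eq:tate} and \eqref{eq:gap},
\[\lambda_v\ll H\max_{\nu,\nu'}\log|a_\nu/a_{\nu'}|_v.\]
The weighted sum of these bounds is $O(H)$.

Let $v$ be good and archimedean, with $\lambda_v\geq2\pi\max_i|C_i|$. By \eqref{eq:arch} we have $\log|w_i|_v=\lambda_vu_v(C_i)^2/|C_i|+O(1)$. The two largest terms of $f(\bw)$ have bounded ratio, so \eqref{eq:gap} gives $\lambda_v\ll H$. At the other good archimedean places this bound is immediate.

Thus the left side of \eqref{eq:sieve} is $O(H)$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{galois}}\label{ss:galois}
By (I1), the cyclic isogeny $E/C_1\to E/C_2$ factors through $E/(C_1\cap C_2)$, and the invariant of this last curve lies in $\QQ(\bw)$. Hence $K=\QQ(\bw,j(E))$ has degree $d\ll[\QQ(\bw):\QQ]$. Choose a model of $E$ over $K$. Then every subgroup of every $C_i$ is Galois stable. We must show that $d\gg H^{1/7}$, and we may assume that $d\leq H$. Put
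\[D=\gcd(|C_1|,|C_2|,|C_3|).\]

\textbf{Suppose that $D\leq H^{2/3}$.} For each prime $p$, choose two of $C_1,C_2,C_3$ whose $p$-primary parts are largest. Use one of these parts as the $p$-part of a group $C$, and the other as the $p$-part of a group $C'$. Then $C$ and $C'$ are cyclic and Galois stable, $|C\cap C'|$ divides $\Delta$, and
\[|C||C'|=|C_1||C_2||C_3|/D\gg H^{7/3}.\]
By (I1), every isogeny $E/C\to E/C'$ has degree $\gg H^{7/3}$. Now (I2), (I3) and Proposition \ref{height} give $H^{7/3}\ll d^2H^{2+2\varepsilon}$. So $d\gg H^{1/6-\varepsilon}$.

\textbf{Suppose that $D>H^{2/3}$.} We first show that the Galois group acts by scalars on a large torsion subgroup. Let $P_i$ generate $C_i[D]$, and let $\sigma\in\mathrm{Gal}(\Qbar/K)$ act on $P_i$ by the integer $\chi_i$. The index of $\langle P_1,P_2\rangle$ in $E[D]$ divides $\Delta$, so $\Delta P_3=aP_1+bP_2$ for some integers $a,b$. Applying $\sigma-\chi_2$ gives
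\[\Delta(\chi_3-\chi_2)P_3=a(\chi_1-\chi_2)P_1\in C_1\cap C_3.\]
Thus $D$ divides $\Delta^2(\chi_3-\chi_2)$, and by symmetry it divides $\Delta^2(\chi_1-\chi_2)$. It follows that $\sigma-\chi_1$ kills $\Delta^3E[D]=E[D']$, where $D'=D/\gcd(D,\Delta^3)\gg H^{2/3}$. Hence $j(E/C)\in K$ for every cyclic subgroup $C$ of order $D'$. We finish with an argument in the spirit of Runge's method, as used in \cite{BP}.

Assume first that $j(E)$ has a pole of order $r>0$ at a finite place $v$ of $K$. Take $C$ with $u_v(C)=1$. By \eqref{eq:tate}, $j(E/C)\in K$ has a pole of order $r/D'$, so $r\geq D'$. Now take $C\subset\mu_v$. Then $j(E/C)$ has a pole of order $rD'\geq D'^2$, and so
\[D'^2\log2\leq d\,h(j(E/C))\ll dH^{1+\varepsilon}.\]
This gives $d\gg H^{1/3-\varepsilon}$.

Assume instead that $j(E)$ is an algebraic integer. Then $\lambda_v\geq h_E$ for some archimedean $v$. Taking $C\subset\mu_v$ of order $D'$, we obtain
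\[D'h_E-O(1)\leq\log^+|j(E/C)|_v\leq d\,h(j(E/C))\ll d(h_E+\log D').\]
This gives $d\gg D'/\log D'$.

In every case $d\gg H^{1/7}$. \qed

\subsection{Counting}
We next apply the Pila--Zannier strategy, in the form developed by Habegger and Pila \cite{HP16}.

\begin{prop}\label{count}
Let $W\subset\Y^n$ be a variety of codimension $2$, defined over $\Qbar$ and contained in no proper special subvariety. Suppose that each coordinate on $W$ is algebraic over the others. There is a dense open $W^\circ\subseteq W$ with the following property. If $\bw\in W^\circ$, and each $w_i$ is related to $w_1$ by a modular polynomial of level at most $N$, then $\bw$ is algebraic and
\[[\QQ(\bw):\QQ]\ll_{W,\varepsilon}N^\varepsilon\quad\text{for every }\varepsilon>0.\]
\end{prop}
\begin{proof}
Remove from $W$ all lines contained in it that are parallel to a coordinate axis. Remove also the points whose projection to some $\Y^J$ lies in $Z(|J|,\deg W)$. By the hypotheses, what remains is a dense open set $W^\circ$, defined over a number field $K_1$.

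The point $\bw$ lies on a special curve $T$ with no constant coordinate. By Theorem \ref{weak}, $T\not\subseteq W$. So $W\cap T$ is finite and $\bw$ is algebraic.

Let $\mathcal F$ be the standard fundamental domain. The set
\[\mathcal Z=\{(\bg,\boldsymbol\tau)\in\mathrm{GL}_2^+(\RR)^n\times\mathcal F^n: j(\boldsymbol\tau)\in W^\circ,\ g_1=1,\ \tau_i=g_i\tau_1\text{ for all }i\}\]
is definable in $\RR_{\mathrm{an},\exp}$. By \cite[Lemma 5.2]{HP12}, each conjugate of $\bw$ over $K_1$ gives a point of $\mathcal Z$ in which $\bg$ is rational, of height polynomially bounded in $N$. Distinct conjugates give distinct $\boldsymbol\tau$.

We apply the counting theorem \cite[Corollary 7.2]{HP16}. It says that either the number of these $\boldsymbol\tau$ is $O(N^\varepsilon)$, or $\mathcal Z$ contains a real analytic arc along which $\bg$ is semialgebraic and $\boldsymbol\tau$ is non-constant. We rule out the second possibility.

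Extend a piece of the arc holomorphically to a disc. Let $J$ index the non-constant $\tau_i$, and let $r\geq1$ be the number of $G$-orbits among those functions. The Zariski closure $Y$ of $j(\boldsymbol\tau_J)$ has no constant coordinate, and it lies in a special subvariety of dimension $r$. Since $\td_\CC\CC(\bg)\leq1$, we have $\td_\CC\CC(\boldsymbol\tau)\leq2$.

If $J=[n]$, Theorem \ref{axs} gives $\dim Y\geq r-1>\dim W+r-n$. By Theorem \ref{weak} this contradicts the choice of $W^\circ$.

If $J\neq[n]$, then some $\tau_a$ is constant. So $\tau_1=g_a^{-1}\tau_a\in\CC(\bg)$ and $\td_\CC\CC(\boldsymbol\tau)\leq1$. Theorem \ref{axs} now gives $\dim Y\geq r$. Let $U\subseteq\Y^J$ be a component, containing $Y$, of the slice of $W$ obtained by fixing the constant coordinates. Then $\deg U\leq\deg W$. Also $U\neq\Y^J$, because we removed the coordinate lines. Hence $\dim Y>\dim U+r-|J|$, and Theorem \ref{weak} again contradicts the choice of $W^\circ$.
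\end{proof}

\section{Results Without Zilber--Pink}

\subsection{Surfaces containing many M\"obius curves}
For $\bg=(g_2,\ldots,g_n)\in\PGL_2(\CC)^{n-1}$, let $M_\bg\subset\CC^n$ be the curve parametrised by $(\tau,g_2\tau,\ldots,g_n\tau)$.

Let $n\geq3$. Let $L\subset\CC^n$ be a surface with no constant coordinate and with no relation $x_a=gx_b$, where $a\neq b$ and $g\in G$. Put
\[\mathcal G=\{\bg\in G^{n-1}:M_\bg\subset L\}.\]

\begin{defn}
Suppose that $L$ is defined over $\QQ$. A \emph{plane model} of $L$ is a birational map $\theta:L\dashrightarrow\PP^2$ over $\QQ$ under which the $x_i$ become quotients of rational linear forms, with pairwise distinct base points $\bp_i\in\PP^2(\QQ)$.
\end{defn}

\begin{lem}\label{plane}
There is a finite, possibly empty, set of plane models of $L$ with the following property. For every $\bg\in\mathcal G$ outside a Zariski closed set of dimension at most $1$, one of these models maps $M_\bg$ birationally to a rational line.
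\end{lem}
\begin{proof}
Let $Q$ be a component of the Zariski closure of $\mathcal G$ with $\dim Q\geq2$. If there is none, there is nothing to prove. The curves $M_\bg$ with $\bg\in\mathcal G$ are dense in $L$, so $L$ is defined over $\QQ$. Any two coordinates are algebraically independent on $L$. Otherwise the corresponding projection of $L$ would coincide with that of some $M_\bg$, which is the graph of an element of $G$.

Let $\widetilde L$ be a resolution over $\QQ$ of the closure of $L$ in $(\PP^1)^n$, and let $\Theta_i$ be the class of a fibre of $x_i$. Then $\Theta_i^2=0$, and $\Theta_a\cdot\Theta_b\geq1$ for $a\neq b$.

For $\bg$ in a dense open subset of $Q$, the strict transforms $\Gamma_\bg$ of the curves $M_\bg$ form a flat family of distinct smooth rational curves, and $\Gamma_\bg\cdot\Theta_i=1$. Fix a member $\Gamma$ with $\bg\in\mathcal G$. Its normal bundle has at least $\dim Q\geq2$ independent sections, so $\Gamma^2\geq1$. The Hodge index theorem gives
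\[6\,\Gamma^2\leq\Gamma^2\,(\Theta_1+\Theta_2+\Theta_3)^2\leq9.\]
Hence $\Gamma^2=1$.

It follows that $\widetilde L$ is rational, and that $|\Gamma|$ defines a birational morphism to $\PP^2$ over $\QQ$. The $\Gamma_\bg$ are linearly equivalent, so they map to lines. In particular $\dim Q=2$, and the line is rational when $\bg$ is. Each $x_i$ has degree $1$ on a general line, so it is a quotient of linear forms. The base points are distinct because the $x_i$ are pairwise independent. We obtain the lemma by taking one such model for each $Q$.
\end{proof}

\begin{lem}\label{lines}
Fix a plane model of $L$, and let $W,W^\circ$ be as in Proposition \ref{count}. Let $\ell_\infty$ be a real line that is generic over $\QQ$ in the dual plane. If $\ell$ is a rational line sufficiently close to $\ell_\infty$, then no $\xi\in\ell$ satisfies both $\bx(\xi)\in(\HH^\pm\setminus\Sigma)^n$ and $j(\bx(\xi))\in W^\circ$.
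\end{lem}
\begin{proof}
Represent $\bp_i$ by a primitive vector of $\ZZ^3$, and choose a surjection $\pi_i:\ZZ^3\to\ZZ^2$ with kernel $\ZZ\bp_i$. As maps to $\PP^1$ we have $x_i=e_i\circ\pi_i$, with $e_i\in G$ fixed.

Represent $\ell$ by a primitive integral linear form of Euclidean norm $H$, and $\ell_\infty$ by a real form of norm $1$. As $\ell\to\ell_\infty$ we have
\[H\to\infty,\qquad|\ell(\bp_i)|/H\to\alpha_i:=|\ell_\infty(\bp_i)|>0.\]
The rational functions $\ell\mapsto1/\ell(\bp_i)$ have distinct poles, so they are linearly independent. By the genericity of $\ell_\infty$, the numbers $1/\alpha_i$ are linearly independent over $\QQ$.

Suppose that $\xi$ exists, and put $\bw=j(\bx(\xi))$. Let $\Lambda=\ker\ell\subset\ZZ^3$. As $\xi$ is not real, the isomorphism $\Lambda_\RR\cong\Lambda_\CC/\CC\xi$ makes $E=\Lambda_\RR/\Lambda$ an elliptic curve. The map $\pi_i$ induces an isogeny from $E$ to the curve with invariant $w_i'=j(\pi_i\xi)$. In particular $E$ has no complex multiplication. The kernel of this isogeny is
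\[C_i\cong\ZZ^3/(\Lambda+\ZZ\bp_i)\cong\ZZ/\ell(\bp_i)\ZZ.\]

Choose an integer $\Delta\geq1$ such that, for $i\neq k$ and real $s,s'$, the condition $s\bp_i-s'\bp_k\in\ZZ^3$ forces $\Delta s\in\ZZ$. It depends only on the base points. An element of $C_i\cap C_k$ is represented by a vector of $\Lambda_\RR$ that lies in both $\ZZ^3+s\bp_i$ and $\ZZ^3+s'\bp_k$, for some $s,s'$. So it is killed by $\Delta$. Since $C_i\cap C_k$ is cyclic, its order divides $\Delta$.

Each $w_i$ is related to $w_1$ by a modular polynomial of level $O(H^2)$. By Proposition \ref{count}, $\bw$ is algebraic of degree $O(H^{1/8})$. Each $w_i'$ is related to $w_i$ by a fixed modular polynomial. So $\bw'$ also has degree $O(H^{1/8})$, and it lies on a fixed Hecke translate of $W$, hence on a fixed hypersurface over $\Qbar$. For $\ell$ close to $\ell_\infty$ this contradicts Theorem \ref{galois}.
\end{proof}

\subsection{Solutions with a prescribed direction}
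Suppose that $L$ has a plane model, and use rational affine coordinates $u\in\CC^2$ on the plane. The next lemma follows the method of \cite{As26}, which builds on \cite{Ga}. What we add is control of the direction of $\operatorname{Im}u$.

\begin{lem}\label{direction}
Let $u_0,v_0\in\RR^2$ have four algebraically independent coordinates. Let $W\subset\Y^n$ be a variety of codimension $2$, and let $\bw_0$ be a smooth point of $W$ with no coordinate equal to $0$ or $1728$. Then there is a sequence $u_s\to u_0$ in $\CC^2$ such that
\[j(\bx(u_s))\in W,\qquad j(\bx(u_s))\to\bw_0,\qquad\operatorname{Im}u_s=b_s(v_0+o(1)),\]
where the $b_s$ are non-zero reals.
\end{lem}
\begin{proof}
Complete $v_0$ to a basis $v_0,v_1$ of $\RR^2$. At $u_0$ we have $dx_k(v_0)\neq0$ for every $k$. The numbers $\rho_k=dx_k(v_1)/dx_k(v_0)$ are distinct, because the $x_k$ are pairwise independent and $u_0$ is generic.

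Let $f_1,f_2$ be local equations of $W$ at $\bw_0$, and let $N_{ab}$ be the $2\times2$ minors of their Jacobian matrix there. The polynomial
\[P(\boldsymbol\beta)=\sum_{a<b}(\rho_b-\rho_a)N_{ab}\beta_a\beta_b\]
is non-zero. Choose $h_k\in\mathrm{PSL}_2(\RR)$ with $j(h_ki)=w_{0,k}$, and put $\beta_k=(j\circ h_k)'(i)\neq0$. Composing $h_k$ with rotations about $i$ moves $\beta_k$ around a circle. A product of circles is Zariski dense in $\CC^n$, so we may arrange that $P(\boldsymbol\beta)\neq0$.

Put $\psi_k(\tau)=x_k(u_0+\tau v_0)$. The values $\psi_k(0)$ are transcendental and lie in distinct $G$-orbits. So Theorem \ref{approx} applies and gives sequences $\zeta_s$ and $\gamma_{k,s}$.

Write $\zeta_s(i)=a_s+ib_s$, so that $a_s,b_s\to0$ and $b_s\neq0$. The real M\"obius maps $\tau\mapsto\zeta_s^{-1}(a_s+b_s\tau)$ fix $i$. After passing to a subsequence they converge to a rotation $\kappa$ about $i$. Then
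\[\gamma_{k,s}\psi_k(a_s+b_s\tau)\to h_k\kappa\tau.\]

Put $u_s(\tau,\eta)=u_0+a_sv_0+b_s(\tau v_0+\eta v_1)$. Since $\psi_k$ is invertible near $0$, we have
\[x_k(u_s(\tau,\eta))=\psi_k\bigl(a_s+b_s(\tau+\rho_k\eta+o(1))\bigr)\]
uniformly for $(\tau,\eta)$ near $(i,0)$. Therefore $j(\bx(u_s(\tau,\eta)))$ converges there uniformly to
\[\Psi(\tau,\eta)=\bigl(j(h_k\kappa(\tau+\rho_k\eta))\bigr)_{k\in[n]}.\]

The map $(f_1,f_2)\circ\Psi$ vanishes at $(i,0)$. By the Cauchy--Binet formula its Jacobian determinant there is $\kappa'(i)^2P(\boldsymbol\beta)\neq0$. A simple zero persists under small holomorphic perturbations. So for large $s$ there are $(\tau_s,\eta_s)\to(i,0)$ with $j(\bx(u_s(\tau_s,\eta_s)))\in W$. The points $u_s=u_s(\tau_s,\eta_s)$ have the required properties.
\end{proof}

\subsection{Products with a surface}
We assume $\mathrm{MSC}(c)$ again, with $\bt$ and $F$ as in Lemma \ref{base}.

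\begin{prop}\label{product}
Let $V=L\times W$ be a minimal variety defined over $K$, with $\dim L=2$. Let $L'\to L$ be a dominant map from a surface, and let $\mathscr F$ be a finite set of non-constant rational functions on $L'$. Then $V$ has a solution $(\bz,\bw)$, generic over $F$, such that all members of $\mathscr F$ take finite non-real values at some point of $L'$ above $\bz$.
\end{prop}
\begin{proof}
Here $W$ has codimension $2$, and $n\geq3$ by freeness. We may replace $L'$ by a finite cover, and we may enlarge $\mathscr F$ by non-constant rational functions on $L'\times W$. We add the functions of Proposition \ref{exceptional}. Together with Lemma \ref{reduction}, this gives a dense open $O\subseteq L'\times W$ with the following property. Call a point of $O$ \emph{admissible} if it lies over a solution and all members of $\mathscr F$ are non-real at it. Then the solution below an admissible point is either generic over $F$ or exceptional.

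Since $V$ is a product, $d_A\leq1$ for $A\neq\emptyset$. So an exceptional solution has $A(\bz)=\emptyset$ and $k(\bz)=1$. By \eqref{eq:MinV}, $\bz\in M_\bg$ for some $\bg\in\mathcal G$. Also $\bw\in\mathrm{Unl}(W)$. If $W$ is not defined over $\Qbar$, then Theorem \ref{known}(b) lets us shrink $O$ to exclude these solutions, and Lemma \ref{nonreal} finishes the proof. We may therefore assume that $W$ is defined over $\Qbar$. By \eqref{eq:min}, Proposition \ref{count} applies to $W$, and we arrange that $O\subseteq L'\times W^\circ$.

We next exclude the $\bg$ in the closed set of dimension at most $1$ given by Lemma \ref{plane}. Finitely many curves $M_\bg$ can be excluded by shrinking $O$. Let $Q$ be a one-dimensional component of the closure of the remaining such $\bg\in\mathcal G$. Choose a ratio $\varphi$ of two entries of some $g_i$ that is non-constant on $Q$. The surface $\{(\bg,\bx):\bg\in Q,\ \bx\in M_\bg\}$ dominates $L$, so $\varphi$ is algebraic over $\CC(L)$.

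Enlarge $L'$ so that $\CC(L')$ contains all conjugates of $\varphi$ over $\CC(L)$, and add them to $\mathscr F$. For $\bx$ in a dense open subset of $L$, the values $\varphi(\bg)$ with $\bg\in Q$ and $\bx\in M_\bg$ are among the values of these conjugates at any one point above $\bx$. So, after shrinking $O$, no admissible point lies over $M_\bg$ with $\bg\in Q\cap\mathcal G$. We do this for each $Q$.

Shrink $O$ once more, so that each plane model from Lemma \ref{plane} is a local isomorphism at the corresponding points of $L$. If an admissible point now lies over an exceptional solution $(\bz,\bw)$, then
\begin{equation}\label{eq:online}
\theta(\bz)\text{ lies on a rational line, for one of these models }\theta.
\end{equation}
If there are no such models, Lemma \ref{nonreal} finishes the proof.

Otherwise use one model to give coordinates $u$ on $L$. Take a small ball centred at a real point, on which all the models are holomorphic and over which $L'$ has a holomorphic section. We use this section to regard the members of $\mathscr F$ as functions of $(u,\bw)$.

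Choose a real point $u_0$ of the ball and $v_0\in\RR^2$, with coordinates algebraically independent over a countable field of definition for all the data. We can require that $\varphi(u_0)\notin\RR$ for each $\varphi\in\mathscr F$ that depends only on $u$ and is not real on the real points of the ball. Then choose $\bw_0$ as in Lemma \ref{direction}, with $(u_0,\bw_0)\in O$ and with $\varphi(u_0,\bw_0)\notin\RR$ for each $\varphi\in\mathscr F$ that depends on $\bw$. This is possible because each such $\varphi(u_0,\cdot)$ is non-constant on $W$.

Let $u_s$ be the sequence of Lemma \ref{direction}. Each remaining $\varphi\in\mathscr F$ depends only on $u$ and is real on real points. For such a function,
\[\operatorname{Im}\varphi(u_s)=b_s\bigl(d\varphi_{u_0}(v_0)+o(1)\bigr),\qquad d\varphi_{u_0}(v_0)\neq0.\]
Hence $(u_s,j(\bx(u_s)))$ is admissible for all large $s$.

Suppose that infinitely many of these solutions are exceptional. By \eqref{eq:online}, after passing to a subsequence, there is one model $\theta$ such that each $\theta(u_s)$ lies on a rational line $\ell_s$. As $\theta$ and $\ell_s$ are real, $\ell_s$ is the line joining $\theta(u_s)$ to $\theta(\overline{u_s})$. So $\ell_s$ converges to the line through $\theta(u_0)$ with direction $d\theta_{u_0}(v_0)$. That line is generic over $\QQ$ by the choice of $(u_0,v_0)$. This contradicts Lemma \ref{lines}. Therefore the solution is generic over $F$ for all large $s$.
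\end{proof}

\subsection{Proof of Theorem \ref{nozp}}
We may assume that $\dim V=n$. By Corollary \ref{criterion}, we need only consider minimal tight sets $I$ for which $V_I$ has exceptional solutions. For such an $I$, the generic fibre of $V_I\to\Y^I$ has dimension at least $2$.

Suppose that $n\leq3$. Since $\dim\pi_{\mathrm Y}(V_I)\geq1$, we must have $|I|=3$, and the closure $W$ of $\pi_{\mathrm Y}(V_I)$ is a curve. An exceptional solution has $k(\bz)=1$ and $d_{A(\bz)}=2$. By \eqref{eq:dA} this forces $A(\bz)=\emptyset$, so $\bw\in\mathrm{Unl}(W)$. By Theorem \ref{known}(a) these solutions are not dense, and Corollary \ref{criterion} applies.

Suppose instead that $\dim\pi_\CC(V)\leq2$, and that such an $I$ exists. Let $L'$, $L$ and $W$ be the closures of $\pi_\CC(V)$, $\pi_\CC(V_I)$ and $\pi_{\mathrm Y}(V_I)$. Comparing dimensions shows that $L'$ and $L$ are surfaces, and that
\[V_I=L\times W,\qquad V=L'\times W\times\Y^{[n]\setminus I}.\]
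Apply Proposition \ref{product} to $V_I$, with the projection $L'\to L$ and $\mathscr F=\{x_1,\ldots,x_n\}$. It gives $\bz\in L'\cap(\HH^\pm)^n$ such that $(\bz_I,j(\bz_I))$ is generic in $V_I$ over $F$. Then $(\bz,j(\bz))\in V$, and $\bz$ is generic in $L'$ over $F$. Freeness gives $k(\bz)=n$. By Lemma \ref{base}, $(\bz,j(\bz))$ has transcendence degree $n$ over $F$, so it is generic over $K$. \qed

\begin{thebibliography}{ADEF26}

\bibitem[Asl22]{As22} V.~Aslanyan, \emph{Weak modular Zilber--Pink with derivatives}, Math. Ann. 383 (2022).

\bibitem[Asl26]{As26} V.~Aslanyan, \emph{Modular Existential Closedness}, arXiv:2610.35409.

\bibitem[ADEF26]{ADEF} V.~Aslanyan, G.~A.~Dill, S.~Eterovi\'c and G.~Fowler, \emph{Generic Zilber--Pink for Shimura varieties}, arXiv:2612.22702.

\bibitem[AEF26]{AEF} V.~Aslanyan, S.~Eterovi\'c and G.~Fowler, \emph{Modular Zilber--Pink for geometrically generic varieties}, arXiv:2509.03160v2.

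\bibitem[AEK23]{AEK} V.~Aslanyan, S.~Eterovi\'c and J.~Kirby, \emph{A closure operator respecting the modular $j$-function}, Israel J. Math. 253 (2023).

\bibitem[Bay26]{Ba} M.~Bays, \emph{SEAC from EAC modulo Schanuel: reduction to algebraic exponentials}, arXiv:2610.27963.

\bibitem[BK18]{BK} M.~Bays and J.~Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018).

\bibitem[BP11]{BP} Yu.~Bilu and P.~Parent, \emph{Serre's uniformity problem in the split Cartan case}, Ann. of Math. 173 (2011).

\bibitem[DO25]{DO} C.~Daw and M.~Orr, \emph{Zilber--Pink in a product of modular curves assuming multiplicative degeneration}, Duke Math. J. 174 (2025).

\bibitem[Ete25]{Et} S.~Eterovi\'c, \emph{Generic solutions of equations involving the modular $j$ function}, Math. Ann. (2025). Numbering follows arXiv:2209.12192.

\bibitem[EH21]{EH} S.~Eterovi\'c and S.~Herrero, \emph{Solutions of equations involving the modular $j$ function}, Trans. Amer. Math. Soc. 374 (2021).

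\bibitem[Gal21]{Ga} F.~Gallinaro, \emph{Solving systems of equations of raising-to-powers type}, arXiv preprint, 2021.

\bibitem[GR14]{GR} \'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. 89 (2014).

\bibitem[Hab10]{Ha} P.~Habegger, \emph{Weakly bounded height on modular curves}, Acta Math. Vietnam. 35 (2010).

\bibitem[HP12]{HP12} P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. 148 (2012).

\bibitem[HP16]{HP16} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[Ope26]{Op} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, preprint, 11 December 2026, as cited in \cite{ADEF}.

\bibitem[Pap26]{Pap} G.~Papas, \emph{The Zilber--Pink conjecture for curves in $Y(1)^3$}, arXiv:2611.39180.

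\bibitem[Paz19]{Paz} F.~Pazuki, \emph{Modular invariants and isogenies}, Int. J. Number Theory 15 (2019).

\bibitem[Pil14]{Pi} J.~Pila, \emph{Special point problems with elliptic modular surfaces}, Mathematika 60 (2014).

\bibitem[PT16]{PT} J.~Pila and J.~Tsimerman, \emph{Ax--Schanuel for the $j$-function}, Duke Math. J. 165 (2016).

\end{thebibliography}

\end{document}
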